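\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Sharper Lower Bounds for Uniquely Decodable Codes\\ with Many Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sets $A_1,\dots,A_T\subseteq\{0,1\}^n$ are uniquely decodable if the integer sums $a_1+\dots+a_T$ with $a_i\in A_i$ are all distinct. Let $C(T)$ be the supremum of $\frac1n\log_2(|A_1|\cdots|A_T|)$ over such sets. We show that $C(T)=\frac12\log_2T+\gamma+o(1)$ for a constant $\gamma\ge\frac12\log_2(20/7)$. Thus the price of zero error on the $T$-user binary adder channel converges as $T$ grows, to a limit below $0.29$ bits; Hughes and Cooper [IEEE Trans.\ Inf.\ Theory '96] bound this price by $0.547$ bits. A second construction, based on orientations of graphs, raises the best lower bound on $C(3)$ from $1.5395$ to $1.577$, and also improves the bounds for five to eight users.
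\end{abstract}

\section{Introduction}

In the \emph{binary adder channel}, $T$ senders each transmit a binary word, and the receiver sees only the coordinatewise integer sum. If a vanishing probability of error is allowed, the largest total rate is the entropy of the binomial distribution with parameters $T$ and $1/2$~\cite{liao,CW}, which is
\begin{equation}\label{eq:shannon}
S(T)=\tfrac12\log(\pi eT/2)+o(1).
\end{equation}
If no error is allowed, the codes must be uniquely decodable, and the largest total rate is the \emph{zero-error sum capacity} $C(T)\le S(T)$. Its value is not known for any $T\ge2$.

Most attention has gone to two users, whose codes form a Uniquely Decodable Code Pair (UDCP). Mattas and \"Osterg{\aa}rd~\cite{MO} found a pair of rate $1.3178$. Zhang~\cite{zhang} recently proved $C(2)<S(2)$, and Yu~\cite{yu} narrowed the range to $1.3186<C(2)<1.4801$. When one code has rate $1-o(1)$, the other can have rate $0.2563$~\cite{wiman}, while Austrin, Kaski, Koivisto and Nederlof~\cite{AKKN} showed that it cannot exceed $0.4228$.

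For many users, Chang and Weldon~\cite{CW} proved $C(T)=(\frac12+o(1))\log T$, using a doubling recursion related to the coin-weighing constructions of Lindstr\"om~\cite{lindstrom} and Cantor and Mills~\cite{CM}. Hughes and Cooper~\cite{HC} showed that $S(T)-C(T)$ is at most about $0.547$ for every $T$. Khachatrian and Martirossian~\cite{KM} gave better codes, among them one of rate $2$ for six users. Continuing the pattern of that code gives $C(T)\ge\frac12\log(8T/3)$ along $T=3\cdot2^j$, a gap of $0.340$, and we regard this as the benchmark for large $T$. For $3\le T\le 8$ the records are due to Balogh, Nguyen, \"Osterg{\aa}rd, White and Wigal~\cite{BNOWW}, who amplified the codes of~\cite{KM} and codes found by computer search, following Kiviluoto and \"Osterg{\aa}rd~\cite{KO}.

\subsection*{Our Contribution}

We ask how much rate is lost by insisting on zero error when there are many users. Our main result says that this loss has a limit, and bounds the limit.

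\begin{theorem}[Main Theorem]\label{thm:main}
As $T\to\infty$ we have $C(T)=\frac12\log T+\gamma+o(1)$, where
\[
\gamma=\sup_{T\ge1}\Big(C(T)-\tfrac12\log\big(T+\tfrac25\big)\Big)\ \ge\ \tfrac12\log\tfrac{20}{7}>0.7572 .
\]
In particular, $S(T)-C(T)$ converges to a limit that is at most $\frac12\log(7\pi e/40)<0.29$.
\end{theorem}

The formula for $\gamma$ means that every finite code yields a bound for all large $T$. For a small number of users we prove the following.

\begin{theorem}\label{thm:few}
The capacity $C(T)$ is at least the value in the second row below.
\[
\begin{array}{l|ccccc}
T&3&5&6&7&8\\\hline
\text{previous lower bound~\cite{BNOWW}}&1.5395&1.8970&2.0052&2.0774&2.1683\\
\text{new lower bound}&1.577&1.906&2.021&2.101&2.180\\
\text{upper bound }S(T)&1.8113&2.1982&2.3334&2.4467&2.5442
\end{array}
\]
\end{theorem}

We do not determine $\gamma$ or any $C(T)$ with $T\ge2$, and we claim no new bound on $C(2)$, on $C(4)$, or in the unbalanced limit studied in~\cite{AKKN}.

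The proof of Theorem~\ref{thm:main} stops counting users, and instead charges each code for the coordinates on which it varies. We call the total charge per coordinate the \emph{load}. The cheapest way to use the doubling recursion has load $1/2$ for each user at the top of the recursion. As a warm-up, we show that the eight words of odd weight in $\{0,1\}^4$ do better (Theorem~\ref{thm:simple}); this parity code also occurs, in its even form, in a five-user code of~\cite{BNOWW}. A three-term recursion then lowers $1/2$ to $2/5$. A symmetrization argument converts load back into users at negligible cost, and a step based on the ternary tetracode fills the gaps between powers of two.

For Theorem~\ref{thm:few}, one user keeps a linear statistic of its word fixed, and another user signals through that statistic. Separating outputs by a single linear statistic is the idea of~\cite{BNOWW,yu}; see also~\cite{BT}. We use linearly many overlapping statistics, namely the out-degrees of an oriented graph. The gain is then counted by forests and the cost by Eulerian orientations.

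\section{Notation and Preliminaries}

\subsection{Notation}

Logarithms are to base $2$, $h$ is the binary entropy function, and $[n]=\{1,\dots,n\}$. For $y\in\Z^k$ and $v\in\Z^m$ we write $y\otimes v=(y_1v,\dots,y_kv)$, a vector made of $k$ \emph{blocks} of length $m$. For a set $A\subseteq\Z^k$ we let $A\otimes v=\{y\otimes v:y\in A\}$.

\subsection{Systems of codes}

Translating a set does not affect unique decodability. We therefore call any translate of a nonempty subset of $\{0,1\}^m$ a \emph{code} of length $m$. Its \emph{support} $\supp A$ is the set of coordinates on which its words are not all equal. If $A$ is a code and $v$ has entries in $\{0,\pm1\}$, then $A\otimes v$ is a code.

A \emph{system} $\cA$ is a finite list of codes of a common length $m$. A \emph{choice} from $\cA$ picks one word from each code, and $\cA$ is \emph{uniquely decodable} (UD) if distinct choices have distinct sums. The \emph{rate} and \emph{load} of $\cA$ are
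\[
\frac1m\sum_{A\in\cA}\log|A|\qquad\text{and}\qquad\frac1m\sum_{A\in\cA}|\supp A| .
\]
The \emph{width} of $\cA$ is the least number of groups into which its codes can be split so that supports within a group are pairwise disjoint. The sumset of such a group is itself a code, and its size is the product of the sizes. This gives:

\begin{observation}\label{obs:width}
If a UD system has rate $R$ and width at most $T$, then $C(T)\ge R$.
\end{observation}

\subsection{Weighing matrices}

A \emph{weighing matrix of weight $w$} is an $m\times m$ matrix $W$ with entries in $\{0,\pm1\}$ and $W^{\mathsf T}W=wI$. The lattice $W\Z^m$ has index $w^{m/2}$ in $\Z^m$. For $N$ a power of two, the Sylvester matrices
\[
H_1=(1),\qquad H_{2N}=\begin{pmatrix}H_N&H_N\\H_N&-H_N\end{pmatrix}
\]
are weighing matrices with no zero entries. We write $\Lambda_N=H_N\Z^N$.

\subsection{Orientations and forests}

The following facts are used only in Section~\ref{sec:few}. Let $G$ be a $d$-regular graph with $v$ vertices and edge set $[m]$, where $d$ is even. Fix an orientation of $G$ and let $M$ be the signed vertex--edge incidence matrix. If we reverse the edges indicated by $y\in\{0,1\}^m$, then the new out-degree sequence and the vector $My$ determine each other. A \emph{forest} is an acyclic set of edges.

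\begin{lemma}[Kleitman and Winston~\cite{KW}]\label{lem:kw}
The orientations of a graph have as many distinct out-degree sequences as the graph has forests. Hence, as $y$ ranges over the binary vectors supported on $E\subseteq[m]$, the number of values of $My$ equals the number of forests contained in $E$.
\end{lemma}

\begin{lemma}[Schrijver~\cite{schrijver}]\label{lem:euler}
The graph $G$ has at least $2^m\big(\binom d{d/2}2^{-d}\big)^v$ Eulerian orientations. Hence some value of $My$ is attained by at least this many $y\in\{0,1\}^m$.
\end{lemma}

\begin{lemma}[Bencs and Csikv\'ari~\cite{BC}]\label{lem:bc}
Let $1\le x\le d-1$. Along any sequence of $d$-regular graphs whose girth tends to infinity, the Tutte polynomial satisfies
\[
T_G(x,1)^{1/v}\to t_d(x):=(d-1)\Big(1-\frac{x}{(d-1)^2}\Big)^{1-d/2}.
\]
\end{lemma}

Recall that $T_G(x,1)=\sum_F(x-1)^{r-|F|}$, where $F$ ranges over forests and $r\le v$ is the size of a largest forest. So for $0<p\le1$ with $1+1/p\le d-1$, along such a sequence,
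\begin{equation}\label{eq:forests}
\sum_Fp^{|F|}\ge\big(p\,t_d(1+1/p)-o(1)\big)^v .
\end{equation}

\section{Simple Code Using Parity}

This section is a warm-up that isolates the source of the saving. Let $P\subseteq\{0,1\}^4$ consist of the eight words of odd weight.

\begin{lemma}\label{lem:parity}
The words of $P$ are pairwise incongruent modulo $\Lambda_4$.
\end{lemma}
\begin{proof}
The vector $H_4y$ has squared length $4\|y\|^2$. So a nonzero vector of $\Lambda_4$ with entries in $\{0,\pm1\}$ is, up to sign, a column of $H_4$. A vector with entries $\pm1$ is a difference of two binary words in only one way, as its positive part minus its negative part. For a column of $H_4$, both parts have even weight.
\end{proof}

Define
\[
B_1=\{0000,1111\},\quad B_2=\{1010,0101\},\quad B_3=\{1100,0011\},\quad B_4=\{1001,0110\}.
\]
The two words of $B_j$ differ by the $j$th column of $H_4$.

\begin{theorem}\label{thm:simple}
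The system $B_1,B_2,B_3,B_4,P,\{0000,1000\}$ is UD, with rate $2$ and load $21/4$.
\end{theorem}
\begin{proof}
The parity of the total weight of the sum reveals the word of the last code. After subtracting it, the class modulo $\Lambda_4$ reveals the word of $P$, by Lemma~\ref{lem:parity}. What remains is, up to a fixed vector, a combination of the linearly independent columns of $H_4$, and its coefficients reveal the other four words. There are $2^4\cdot8\cdot2=2^8$ choices, and the supports have total size $21$.
\end{proof}

For comparison, the six-user code of~\cite{KM} has rate $2$ and load $22/4$.

\section{Proof Overview of Main Bound}

In Theorem~\ref{thm:simple}, two codes occupy all the cosets of a lattice, and the other codes signal along its basis vectors. The main construction repeats this on a larger scale.

\begin{definition}
Let $W$ be an $m\times m$ weighing matrix of weight $w$. A system $\cF$ of length $m$ \emph{fills} $W$ if it has exactly $w^{m/2}$ choices and their sums are pairwise incongruent modulo $W\Z^m$.
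\end{definition}

The first lemma is the principle behind the recursions of~\cite{CW,HC,KM}, stated so as to keep track of load.

\begin{lemma}\label{lem:stack}
Suppose that $\cF$ has load $f$ and fills a weighing matrix $W$ of weight $w$ with columns $v_1,\dots,v_m$. Let $\cA_1,\dots,\cA_m$ be UD systems, each of length $k$, rate $R$ and load $u$. Form a system of length $km$ by placing a copy of $\cF$ in each of the $k$ blocks and adding the code $A\otimes v_i$ for all $i\in[m]$ and $A\in\cA_i$. This system is UD, with rate $R+\frac12\log w$ and load $wu+f$.
\end{lemma}
\begin{proof}
In every block, the codes $A\otimes v_i$ contribute a vector of $W\Z^m$. So the sum determines the choices from all copies of $\cF$. Subtracting them leaves $\sum_is_i\otimes v_i$, where $s_i$ is the sum of the choice from $\cA_i$. The $v_i$ are linearly independent, so we recover each $s_i$, and from it the choice from $\cA_i$. The rate and load follow because $\cF$ has rate $\frac12\log w$ and $|\supp(A\otimes v_i)|=w|\supp A|$.
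\end{proof}

We need a filling of small load for the Sylvester matrices.

\begin{lemma}\label{lem:fill}
For every power of two $N$, some system of load at most $2N/5$ and width at most $N/2$ fills $H_N$.
\end{lemma}

The proof appears in Section~\ref{sec:fill}. On its own, this lemma only multiplies the load by powers of two. To reach every $T$ we use one more weight.

\begin{lemma}\label{lem:three}
Some weighing matrix of weight $3$ is filled by a system of load $5/4$.
\end{lemma}
\begin{proof}
Let $W$ have the columns $(0,1,1,1)$, $(1,0,1,-1)$, $(1,-1,0,1)$ and $(1,1,-1,0)$, which are pairwise orthogonal. The map $\sigma(x)=(x_2+x_3+x_4,\ x_1+x_3-x_4)\bmod3$ takes inner products with the first two columns, so it vanishes on $W\Z^4$. It sends the words of $\{0100,1100,1010\}$ to $(1,0)$, $(1,1)$ and $(1,2)$. On the words of $\{0000,0100,0110\}$, its first component takes the values $0,1,2$. Hence the nine sums from these two codes have distinct images under $\sigma$. The two supports have sizes $3$ and $2$.
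\end{proof}

Finally, the width of a system can be much larger than its load. The next lemma removes this difference.

\begin{lemma}\label{lem:pack}
Let $\cA$ be a UD system of rate $R$ and load $u$. There is a constant $K$ such that, for every power of two $n\ge2$, some UD system has rate $R+\frac12\log n$ and width at most $(u+\frac12)n+K$.
\end{lemma}

The proof appears in Section~\ref{sec:pack}.

\section{Combining the Bounds}

We now deduce the main theorem from Lemmas~\ref{lem:stack}--\ref{lem:pack}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that every UD system of rate $R$ and load $u$ satisfies
\begin{equation}\label{eq:key}
\liminf_{T\to\infty}\big(C(T)-\tfrac12\log T\big)\ \ge\ R-\tfrac12\log\big(u+\tfrac25\big).
\end{equation}
Fix $\epsilon>0$ and a power of two $N\ge1/\epsilon$, and put $L=N(u+\frac25)+1$. Lemmas~\ref{lem:stack} and~\ref{lem:fill} give a UD system of rate $R+\frac12\log N$ and load $u_0\le L-1$.

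Next apply Lemma~\ref{lem:stack} repeatedly with the filling of Lemma~\ref{lem:three}. The successive loads satisfy $u_{b+1}+1=3u_b+\frac94\le3(u_b+1)$. After $b$ steps we therefore have a UD system of rate $R+\frac12\log(3^bN)$ and load at most $3^bL-1$.

Since $\log3$ is irrational, there is an integer $b_0$ such that the numbers $b\log3$ with $0\le b\le b_0$ meet every interval of length $\epsilon$ modulo $1$. Apply Lemma~\ref{lem:pack} to these $b_0+1$ systems, and let $K$ be the largest of the resulting constants. For every sufficiently large $T$ there are $b\le b_0$ and $j\ge1$ with
\[
2^{-\epsilon}(T-K)\le3^b2^jL\le T-K .
\]
Taking $n=2^j$ gives a UD system of width at most $T$. By Observation~\ref{obs:width},
\[
C(T)\ \ge\ R+\tfrac12\log(3^b2^jN)\ \ge\ R+\tfrac12\log\frac{T-K}{u+\frac25+\epsilon}-\frac\epsilon2 .
\]
Letting $T\to\infty$ and then $\epsilon\to0$ proves~\eqref{eq:key}.

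A system of $T$ codes has load at most $T$. So~\eqref{eq:key} shows that $\liminf(C(T)-\frac12\log T)$ is at least the supremum $\gamma$ in the statement. On the other hand, $C(T)\le\gamma+\frac12\log(T+\frac25)$ for every $T$ by the definition of $\gamma$, so the $\limsup$ is at most $\gamma$. By~\eqref{eq:shannon}, $\gamma$ is finite.

Since $C(1)=1$, we get $\gamma\ge1-\frac12\log\frac75=\frac12\log\frac{20}7$. Comparing with~\eqref{eq:shannon} gives the last assertion, as $\frac12\log(7\pi e/40)=0.2898\ldots$
\end{proof}

\section{Filling Proof}\label{sec:fill}

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
We construct the system $\cF_N$ by induction. Let $\cF_1$ be empty, and let $\cF_2$ consist of the single code $\{00,10\}$. Both satisfy the lemma.

Let $N\ge4$. Split the coordinates into four blocks of length $N/4$, and let $v_1,\dots,v_{N/4}$ be the columns of $H_{N/4}$. The system $\cF_N$ consists of
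\begin{enumerate}
\item[(i)] a copy of $\cF_{N/2}$ on the first two blocks;
\item[(ii)] a copy of $\cF_{N/4}$ on the third block, and another on the fourth block;
\item[(iii)] the codes $P\otimes v_r$ for $r\in[N/4]$.
\end{enumerate}
The number of choices is
\[
(N/2)^{N/4}\cdot\big((N/4)^{N/8}\big)^2\cdot8^{N/4}=N^{N/2},
\]
as required. The supports have total size at most
\[
\frac25\Big(\frac N2\Big)^2+2\cdot\frac25\Big(\frac N4\Big)^2+\frac N4\cdot N=\frac25N^2,
\]
so the load is at most $2N/5$. The three systems in (i) and (ii) occupy disjoint sets of coordinates, so together they have width at most $N/4$. With (iii), the width is at most $N/2$.

It remains to show that the sums are incongruent modulo $\Lambda_N$. Write $\Lambda=\Lambda_{N/4}$. From the definition of the Sylvester matrices,
\begin{equation}\label{eq:half}
\Lambda_{N/2}=\{(x_1,x_2)\in\Lambda^2:x_1+x_2\in2\Lambda\}.
\end{equation}
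Every vector of $\Lambda^4$ is uniquely of the form $\sum_ry^{(r)}\otimes v_r$ with $y^{(r)}\in\Z^4$. It lies in $\Lambda_N$ exactly when every $y^{(r)}$ lies in $\Lambda_4$. It lies in the lattice
\[
\Gamma=\{(x_1,x_2,x_3,x_4)\in\Lambda^4:x_1+x_2+x_3+x_4\in2\Lambda\}
\]
exactly when every $y^{(r)}$ has even coordinate sum. Vectors of $\Lambda_4$ and differences of words of $P$ have even coordinate sum. Hence $\Gamma$ contains $\Lambda_N$, and it contains the difference of any two words of $P\otimes v_r$.

Suppose that two choices have congruent sums modulo $\Lambda_N$. Let $x=(x_1,x_2,x_3,x_4)$ be the difference between their contributions from (i) and (ii). By the above, $x\in\Gamma$. In particular $x_3,x_4\in\Lambda$, so by induction the two choices agree on (ii), and $x_3=x_4=0$. Now $(x_1,x_2)\in\Lambda_{N/2}$ by~\eqref{eq:half}, so the choices also agree on (i).

The difference of the two sums is therefore $\sum_r(p_r-p'_r)\otimes v_r$ with $p_r,p'_r\in P$. Since it lies in $\Lambda_N$, each $p_r-p'_r$ lies in $\Lambda_4$. By Lemma~\ref{lem:parity}, $p_r=p'_r$ for all $r$.
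\end{proof}

\section{Packing Proof}\label{sec:pack}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Let $\cA$ have length $m$. We may discard codes of size one. Put $k=m!$, and let $\cA'$ consist of $k/m$ copies of $\cA$ on disjoint sets of coordinates. It is UD, with length $k$, rate $R$ and load $u$.

Apply Lemma~\ref{lem:stack} with $W=H_n$ and the filling of Lemma~\ref{lem:fill}. For the $i$th column we use $\cA'$ with its coordinates permuted by $\pi_i$, where $\pi_1,\pi_2,\dots$ runs periodically through all $k!$ permutations of $[k]$. The result is UD and has rate $R+\frac12\log n$. The copies of the filling lie in different blocks, so together they have width at most $n/2$.

Split the columns into runs of $q=m\cdot k!$ consecutive columns, leaving fewer than $q$ over. Fix a run, and fix a code $A\in\cA$ with $|\supp A|=s$. In each column, $A$ gives rise to $k/m$ codes, each supported on a union of $s$ blocks. Over the whole run we obtain a multiset of $k\cdot k!$ subsets of $[k]$ of size $s$. Each permutation is used equally often, so every $s$-subset has the same multiplicity.

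Since $s\le m$, it divides $k$. Fix a partition of $[k]$ into $s$-subsets, and take $s$ copies of each of its $k!$ images under permutations. The parts of these $s\cdot k!$ partitions also form a multiset of $k\cdot k!$ subsets in which every $s$-subset has the same multiplicity. The two multisets are therefore equal. So the codes arising from $A$ in this run can be split into $s\cdot k!=sq/m$ groups with disjoint supports.

Summing over $A\in\cA$, each run needs at most $uq$ groups, and all runs together need at most $un$. The leftover columns carry at most $K=q|\cA'|$ codes, each of which we put in a group of its own.
\end{proof}

\section{Few Users}\label{sec:few}

In this section we prove Theorem~\ref{thm:few}. We start from a short system that just fails to be UD.

\begin{definition}
Let $k\in\{1,2\}$ with $k<T$, and let $0<p\le1$. Codes $A_1,\dots,A_T$ form a \emph{$(k,p)$-seed with $N$ classes} if they come with the following data.
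\begin{itemize}
\item The code $A_T$ is partitioned into $N$ classes of size one or two. Each class of size two has a type in $[k]$ and one marked word, and there are $pN$ classes of each type. We set $\chi_j(a)=1$ if $a$ is the marked word of a class of type $j$, and $\chi_j(a)=0$ otherwise.
\item For each $j\in[k]$, a function $\psi_j:A_j\to\{0,1\}$ takes both values equally often.
\end{itemize}
We require that $A_1,\dots,A_{T-1}$ are UD, and that the sum $a_1+\dots+a_T$ determines the class of $a_T$ and the integers $\psi_j(a_j)+\chi_j(a_T)$ for $j\in[k]$.
\end{definition}

Keeping one word from each class gives a UD system with $N|A_1|\cdots|A_{T-1}|$ choices. The next lemma does better. Put
\[
g(p,d)=p\,t_d(1+1/p)\binom d{d/2}2^{-d},\qquad
\delta(d)=h\Big(\frac2d\Big)-\Big(1-\frac2d\Big)h\Big(\frac2{d-2}\Big).
\]

\begin{lemma}\label{lem:seed}
Given a $(k,p)$-seed of length $\ell$ with $N$ classes, and an even $d\ge\max\{6,\,2+1/p\}$,
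\[
C(T)\ge\frac1\ell\Big(\log\big(N|A_1|\cdots|A_{T-1}|\big)+\frac{2k}d\log g(p,d)-(k-1)\delta(d)\Big).
\]
\end{lemma}
\begin{proof}
Let $G$ be a $d$-regular graph of large girth with $v$ vertices and $m=dv/2$ edges. Our words consist of $m$ blocks of length $\ell$, and $\psi_j$ and $\chi_j$ act blockwise. For each $j\in[k]$ choose a bijection between the edges of $G$ and the blocks. Call the resulting graph $G_j$ and its incidence matrix $M_j$.

\emph{The codes.} For $j\in[k]$, let $\tau_j$ be the value given by Lemma~\ref{lem:euler}. User $j$ sends the words $a\in A_j^m$ with $M_j\psi_j(a)=\tau_j$. There are at least $|A_j|^m\big(\binom d{d/2}2^{-d}\big)^v$ of them. User $i$, for $k<i<T$, sends all of $A_i^m$.

For a sequence $s$ of $m$ classes, let $E_j(s)$ be the set of blocks whose class has type $j$. Among the binary vectors $y$ supported on $E_j(s)$, select one for each value of $M_jy$. User $T$ sends, for every $s$, the words $a$ with class sequence $s$ such that $\chi_j(a)$ is a selected vector for every $j$.

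\emph{Decoding.} The sum determines $s$ and the vectors $z_j=\psi_j(a_j)+\chi_j(a_T)$. Since $M_jz_j-\tau_j=M_j\chi_j(a_T)$, it determines each selected vector $\chi_j(a_T)$, and hence $a_T$. After subtracting $a_T$, we decode the other users block by block.

\emph{Counting.} By Lemma~\ref{lem:kw}, the words of user $T$ are as many as the tuples $(s,F_1,\dots,F_k)$ in which $F_j\subseteq E_j(s)$ is a forest of $G_j$. Summing over $s$ first, this number is
\[
N^m\sum_{F_1,\dots,F_k\text{ disjoint}}p^{|F_1|+\dots+|F_k|}.
\]
For $k=1$ we apply~\eqref{eq:forests} directly. For $k=2$, choose the second bijection uniformly at random. A forest has at most $v$ edges, so any two fixed forests of $G$ become disjoint sets of blocks with probability at least
\[
\binom{m-v}v\Big/\binom mv=2^{-(\delta(d)+o(1))m}.
\]
In both cases, some choice of bijections gives user $T$ at least
\[
N^m\big(p\,t_d(1+1/p)\big)^{kv}\,2^{-((k-1)\delta(d)+o(1))m}
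\]
words. We multiply the sizes of all the codes, use $v/m=2/d$, and let the girth tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Direct evaluation gives
\[
g(\tfrac12,20)>1.8044,\quad g(\tfrac13,36)>1.6287,\quad g(\tfrac12,16)>1.6179,\quad\delta(20)<0.01607 .
\]

\emph{Three users.} Let $A_1=\{00,11\}$ and $A_2=\{01,10\}$, and let $\psi_1$ and $\psi_2$ return the first bit. Let $A_3$ have the class $\{00,11\}$ of type $1$ and the class $\{01,10\}$ of type $2$, with $11$ and $10$ marked. If the sum is $(z_1,z_2)$, then
\[
(z_1+z_2,\ z_1-z_2)=\begin{cases}
\big(2(\psi_1+\chi_1)+1,\ 2\psi_2-1\big)&\text{for the first class,}\\
\big(2\psi_1+2,\ 2(\psi_2+\chi_2)-2\big)&\text{for the second class.}
\end{cases}
\]
Parity distinguishes the two cases, so this is a $(2,\frac12)$-seed. With $d=20$,
\[
C(3)\ge\tfrac12\big(3+\tfrac15\log1.8044-0.01607\big)>1.577 .
\]

\emph{Five users.} Let $A_1=P$, with $\psi_1$ indicating the words of weight $3$, and let the next three codes be $B_2,B_3,B_4$. These four codes are UD by Theorem~\ref{thm:simple}. Let $A_5$ have the classes $\{0000\}$, $\{1111\}$ and $\{1000,0111\}$, with $0111$ marked. For these three classes, the total weight of the sum is
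\[
7+2\psi_1,\qquad 11+2\psi_1,\qquad 8+2(\psi_1+\chi_1),
\]
respectively. The three ranges are disjoint, so this is a $(1,\frac13)$-seed. With $d=36$,
\[
C(5)\ge\tfrac14\big(\log192+\tfrac1{18}\log1.6287\big)>1.906 .
\]

\emph{Six users.} Take $B_1,B_2,B_3,B_4,P$, with $\psi_1$ indicating $1111\in B_1$. Let $A_6$ have the classes $\{0000,1111\}$ and $\{1000\}$, with $1111$ marked. As in Theorem~\ref{thm:simple}, the sum reveals the class, then the word of $P$, and then the integer coefficients of the four columns of $H_4$. The first coefficient is $\psi_1+\chi_1$. So this is a $(1,\frac12)$-seed, and with $d=16$,
\[
C(6)\ge\tfrac14\big(8+\tfrac18\log1.6179\big)>2.0216 .
\]

\emph{Seven and eight users.} In the six-user code, the receiver reads the coefficients of the second and third columns of $H_4$ in every block, and it can do so whatever integers they are. We may therefore replace the user of $B_2$ by two users who each send words of $B_2$ and run a UDCP across the blocks. With the pair of rate $\frac16\log240>1.3178$ from~\cite{MO}, this adds more than $0.3178/4>0.0794$ to the rate. Doing the same for $B_3$ adds as much again. Hence $C(7)\ge2.101$ and $C(8)\ge2.180$.
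\end{proof}

\end{document}
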